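\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\proof}{\noindent\textbf{Proof:\ }}
\newcommand{\pbox}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title{A short proof of stable sampling on circles, polygons and polygonal spirals for Hermite windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Speckbacher proved that a short-time Fourier transform whose window is a finite combination of Hermite functions is stably determined by its values on concentric circles, on the dilates of a star shaped polygon, or on a polygonal spiral, however wide the spacing. We give a short, self-contained proof. It rests on the fact that a nonzero transform of this kind vanishes along only finitely many lines and circles. A compactness argument involving one arc then replaces the classification of all weak limits of the trajectory. The proof applies to every set of uniformly bounded local length that contains a segment or circular arc of fixed size in each large disc.
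\end{abstract}

\medskip

\noindent\textbf{MSC2010:} 42C15, 42C40, 30G20, 94A20
\newline
\textbf{Keywords:} short-time Fourier transform, mobile sampling, Hermite functions, polyanalytic functions

\section{Introduction}

A sensor that moves while it measures records a function along a curve. The mobile sampling problem asks which curves allow stable recovery from such data. For bandlimited functions it was studied in \cite{UV,GRUV}, and Jaming, Negreira and Romero \cite{JNR} determined the critical spacing for concentric circles and for the Archimedes spiral.

The same question can be asked in the time-frequency plane, for the \emph{short-time Fourier transform}
$$
V_gf(z)=\int_\R f(t)\overline{g(t-x)}e^{-2\pi i\xi t}\ud t,\qquad z=x+i\xi\in\C .
$$
Following \cite{Sp}, a countable union of curves $\Gamma\subset\C$ is a \emph{Gabor sampling trajectory} for the modulation space $M^p(\R)$ if, for some $A,B>0$,
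\begin{equation}\label{eq:sampling}
A\|f\|_{M^p}^p\leq\int_\Gamma|V_gf(z)|^p\ud\Hd^1(z)\leq B\|f\|_{M^p}^p,\qquad f\in M^p(\R),
\end{equation}
where $\Hd^1$ is the one-dimensional Hausdorff measure. For the Gaussian window, Ortega-Cerd\`a \cite{OC} described all measures that satisfy such inequalities. For a large class of windows, Ascensi \cite{As} showed that sampling is equivalent to a uniqueness property of all weak limits of translates of the measure. Sampling on sets of positive area with the Hermite windows $h_n$ was quantified in \cite{JS}.

Speckbacher \cite{Sp} discovered that, for windows in the span of the Hermite functions, three natural families of trajectories satisfy \eqref{eq:sampling} at every spacing. His proof, the only one known to us, starts from Ascensi's theorem. It introduces a class of spiraling curves by five geometric conditions and determines all weak limits of their translates. Uniqueness is then checked for each type of limit, using metaplectic rotations, real analyticity and products of distributions for lines and edges, and Balk's Cauchy formula for circles.

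We show that the limits need not be determined. If $V_gf\not\equiv0$, then $V_gf$ vanishes along only finitely many lines and circles, and some large disc avoids all of them. Every translate of $\Gamma$ has an arc in that disc, and it suffices to pass to the limit along these arcs. The argument treats the three families together and uses only textbook properties of $V_g$. It proves the main result of \cite{Sp}, which is as follows.

\begin{theorem}[Speckbacher]\label{thm:main}
Let $g\neq0$ be a finite linear combination of Hermite functions, let $1\leq p<\infty$, and let $\eta>0$. Suppose that
\begin{enumerate}
\item[(a)] $P$ is the boundary of a polygon that is star shaped with respect to $0$, and no edge of $P$ lies on a line through $0$;
\item[(b)] $z_1,\dots,z_n$, $n\geq3$, are points for which $\arg z_1,\dots,\arg z_n,\arg z_1$ is strictly monotone modulo $2\pi$.
\end{enumerate}
Then \eqref{eq:sampling} holds when $\Gamma$ is
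\begin{enumerate}
\item[(i)] the union $\mathcal O_\eta$ of the circles $|z|=\eta k$, $k\in\N$;
\item[(ii)] the union $\mathcal P_\eta$ of the dilates $\eta kP$, $k\in\N$;
\item[(iii)] the polygonal path $\mathcal S_\eta(z_1,\dots,z_n)$ with successive vertices
$$
\eta z_1,\dots,\eta z_n,\ 2\eta z_1,\dots,2\eta z_n,\ 3\eta z_1,\dots
$$
\end{enumerate}
\end{theorem}

\noindent In (b) each step is understood to turn by less than $\pi$, so that the path winds around the origin. This reading loses nothing: in Remark~\ref{rem:b} we determine, for arbitrary points $z_1,\dots,z_n$, exactly when (iii) holds.

The two tools in our proof are known. Arguing by compactness with translates goes back to Beurling \cite{Be}. Its combination with a comparison between $|F|^p$ and local averages of $|F|^p$ is due to Luecking \cite{Lu81,Lu00}, and was carried over to the short-time Fourier transform in \cite{As}; see also \cite{JS}. Replacing $\bar z$ by the Schwarz function of a curve \cite{Da} is a classical way to prove uniqueness theorems for polyanalytic functions \cite{BZ,Ba}, and we claim no novelty for Lemma~\ref{lem:zeros} as a statement about such functions. Our contribution is to combine these tools so that only one limiting arc is needed. As in \cite{Sp}, the lower bound $A$ is not explicit.

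Section~\ref{sec:prelim} contains the preliminaries and the lemma on zeros. In Section~\ref{sec:general} we prove a sampling theorem for general sets containing enough arcs, and in Section~\ref{sec:spiral} we check its hypotheses for the three families.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We identify $\R^2$ with $\C$ and write $\N=\{1,2,\dots\}$. The closed disc with center $z$ and radius $R$ is $B_R(z)$, and $[a,b]$ is the segment from $a$ to $b$. An \emph{arc} is a nondegenerate compact subarc of a line or a circle. On arcs, $\Hd^1$ is arc length. The pairing $\langle f,\phi\rangle$ between $\Sw'(\R)$ and the Schwartz space $\Sw(\R)$ is conjugate linear in $\phi$.

Throughout, $1\leq p<\infty$ and $g$ is the window of Theorem~\ref{thm:main}. Thus
$$
g(t)=q(t)e^{-\pi t^2}
$$
for a nonzero polynomial $q$, whose degree we call $d$. We normalize $\|g\|_2=1$.

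\subsection{The short-time Fourier transform and modulation spaces}

For $z=x+i\xi$ put $\pi(z)g(t)=e^{2\pi i\xi t}g(t-x)$, so that $V_gf(z)=\langle f,\pi(z)g\rangle$ for $f\in\Sw'(\R)$. We use the following standard facts \cite[Sections 3.1, 11.2 and 11.3]{Gr}.
\begin{itemize}
\item The map $z\mapsto\pi(z)g$ is continuous from $\C$ to $\Sw(\R)$, and $|V_g(\pi(-z)f)(w)|=|V_gf(w+z)|$.
\item $V_g$ maps $\Sw(\R)$ continuously into $\Sw(\R^2)$, and $\langle f,\phi\rangle=\int_\C V_gf(w)\overline{V_g\phi(w)}\ud w$ for all $f\in\Sw'(\R)$ and $\phi\in\Sw(\R)$.
\item $\|V_gf\|_{L^p(\C)}$ is an equivalent norm on $M^p(\R)$.
\end{itemize}
Fix the probability density $K(w)=\pi^{-1}(1+|w|^2)^{-2}$ on $\C$. By the second fact, $N(\phi):=\sup_{\C}|V_g\phi|/K$ is a continuous seminorm on $\Sw(\R)$, and $|\langle f,\phi\rangle|\leq N(\phi)\int_\C|V_gf|K$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
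|\langle f,\phi\rangle|^p\leq N(\phi)^p\int_\C|V_gf(w)|^pK(w)\ud w,\qquad f\in\Sw'(\R),\ \phi\in\Sw(\R).
\end{equation}

\subsection{Hermite windows and polyanalytic functions}

The special form of $g$ enters only through the next lemma. Its proof begins with the well-known polyanalyticity of $V_gf$, up to conjugation and a nonvanishing factor \cite{AG}.

\begin{lemma}\label{lem:zeros}
Let $f\in\Sw'(\R)$ with $V_gf\not\equiv0$. Then at most $d$ curves, each a line or a circle, contain an arc on which $V_gf$ vanishes.
\end{lemma}

\proof Since $\pi(z)g(t)=e^{-\pi x^2}q\big(t-\frac{z+\bar z}{2}\big)e^{-\pi t^2+2\pi tz}$, we have
$$
\overline{V_gf(z)}=e^{-\pi x^2}\Phi(z,\bar z),\qquad\text{where}\quad
\Phi(z,w):=\overline{\Big\langle f,\ q\big(t-\tfrac{z+w}{2}\big)e^{-\pi t^2+2\pi tz}\Big\rangle}
$$
and $f$ acts in the variable $t$. The function $\Phi$ is a polynomial of degree at most $d$ in $w$. Its coefficients are entire in $z$, because each map $z\mapsto t^me^{-\pi t^2+2\pi tz}$ is holomorphic with values in $\Sw(\R)$.

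Every line or circle has the form $\{z:\bar z=\sigma(z)\}$ for a M\"obius transformation $\sigma$. For the line $c+\R u$ with $|u|=1$, take $\sigma(z)=\bar c+\bar u^2(z-c)$. For the circle $|z-c|=r$, take $\sigma(z)=\bar c+r^2/(z-c)$. If $V_gf$ vanishes on an arc of this curve, then so does the meromorphic function $\Phi(z,\sigma(z))$, which is therefore identically zero.

Suppose that this happens for $d+1$ distinct curves. Their transformations $\sigma_0,\dots,\sigma_d$ are distinct. Hence, for all but finitely many $z$, the numbers $\sigma_0(z),\dots,\sigma_d(z)$ are $d+1$ distinct roots of the polynomial $\Phi(z,\cdot)$. It follows that $\Phi\equiv0$, contrary to $V_gf\not\equiv0$. \pbox

\section{General trajectory sets}\label{sec:general}

\subsection{Sets containing many arcs}

\begin{definition}
For $\ell>0$, an \emph{$\ell$-arc} is an arc of length $\ell$ on a line or on a circle of radius at least $\ell$. Equivalently, it has an arc length parametrization
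\begin{equation}\label{eq:arc}
\gamma(t)=c+u\int_0^te^{i\kappa s}\ud s,\quad 0\leq t\leq\ell,\qquad c\in\C,\quad |u|=1,\quad \kappa\in[-1/\ell,1/\ell].
\end{equation}
\end{definition}

\begin{theorem}\label{thm:general}
Let $\Gamma\subset\C$ be a Borel set with the following two properties:
\begin{enumerate}
\item[(H1)] $M:=\sup_{z\in\C}\Hd^1(\Gamma\cap B_1(z))<\infty$;
\item[(H2)] there are $\ell,R>0$ such that $\Gamma\cap B_R(z)$ contains an $\ell$-arc for every $z\in\C$.
\end{enumerate}
Then $\Gamma$ satisfies \eqref{eq:sampling}.
\end{theorem}

\noindent The arcs need not be related to one another. For instance, one may place a unit segment arbitrarily in each square of a grid of any mesh size larger than $1$.

\subsection{A pointwise estimate}

The lower bound in Theorem~\ref{thm:general} is obtained by integrating the following inequality.

\begin{proposition}\label{prop:local}
If the Borel set $\Gamma$ satisfies (H2), then there is $C>0$ such that, for all $f\in\Sw'(\R)$ and $z\in\C$,
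\begin{equation}\label{eq:local}
|V_gf(z)|^p\leq\frac12\int_\C|V_gf(w)|^pK(w-z)\ud w+C\int_\Gamma|V_gf(w)|^pK(w-z)\ud\Hd^1(w).
\end{equation}
\end{proposition}

\proof Suppose not. Then for each $j\in\N$ the inequality with $C=j$ fails for some $f_j$ at some point $\zeta_j$. Put $\Gamma_j=\Gamma-\zeta_j$ and replace $f_j$ by a suitable multiple of $\pi(-\zeta_j)f_j$. This gives
\begin{equation}\label{eq:normalized}
|V_gf_j(0)|=1,\qquad\int_\C|V_gf_j|^pK\ud w\leq2,\qquad\int_{\Gamma_j}|V_gf_j|^pK\ud\Hd^1\leq\frac1j.
\end{equation}
By \eqref{eq:jensen}, $|\langle f_j,\phi\rangle|\leq2N(\phi)$ for all $\phi\in\Sw(\R)$. Since $\Sw(\R)$ is separable, we may pass to a subsequence that converges weak-$*$ to some $f\in\Sw'(\R)$. The functions $V_gf_j$ are equicontinuous, as
$$
|V_gf_j(w)-V_gf_j(w')|\leq2N\big(\pi(w)g-\pi(w')g\big).
$$
Therefore $V_gf_j\to V_gf$ locally uniformly, and $|V_gf(0)|=1$.

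Choose a closed disc $D$ of radius $R$ that misses the finitely many lines and circles given by Lemma~\ref{lem:zeros} for $f$. To find one, move its center far out along a ray parallel to none of the lines. Then $V_gf$ vanishes identically on no arc in $D$.

By (H2), each $\Gamma_j\cap D$ contains an $\ell$-arc $\gamma_j$. The parameters $(c,u,\kappa)$ of these arcs in \eqref{eq:arc} lie in a compact set. Along a further subsequence, $\gamma_j$ thus converges uniformly to an $\ell$-arc $\gamma$ in $D$, and \eqref{eq:normalized} yields
$$
\int_0^\ell|V_gf(\gamma(t))|^pK(\gamma(t))\ud t=\lim_{j\to\infty}\int_0^\ell|V_gf_j(\gamma_j(t))|^pK(\gamma_j(t))\ud t=0.
$$
So $V_gf$ vanishes on $\gamma$, which contradicts the choice of $D$. \pbox

\noindent\textbf{Proof of Theorem~\ref{thm:general}:} Let $f\in M^p(\R)$. Integrating \eqref{eq:local} over $z\in\C$ and using $\int_\C K=1$, we get
$$
\|V_gf\|_{L^p}^p\leq\frac12\|V_gf\|_{L^p}^p+C\int_\Gamma|V_gf|^p\ud\Hd^1.
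$$
Since $\|V_gf\|_{L^p}$ is finite, this is the lower bound.

For the upper bound, apply \eqref{eq:jensen} to $\pi(-z)f$ and $\phi=g$:
$$
|V_gf(z)|^p\leq N(g)^p\int_\C|V_gf(w)|^pK(w-z)\ud w.
$$
Now integrate over $z\in\Gamma$. The discs $B_1(w+m)$, $m\in\Z^2$, cover the plane, so by (H1)
$$
\int_\Gamma K(w-z)\ud\Hd^1(z)\leq M\sum_{m\in\Z^2}\sup_{B_1(m)}K=:M'<\infty,\qquad w\in\C.
$$
Hence $\int_\Gamma|V_gf|^p\ud\Hd^1\leq N(g)^pM'\|V_gf\|_{L^p}^p$. \pbox

\section{Spiraling curves}\label{sec:spiral}

It remains to verify (H1) and (H2). The two polygonal families are finite unions of \emph{ladders}. For $a,b\in\C$ and $\delta\in\{0,1\}$, define a ladder and the closed cone containing it by
$$
L_\delta(a,b):=\bigcup_{k\in\N}[ka,(k+\delta)b],\qquad\mathcal C(a,b):=\{sa+tb:\ s,t\geq0\}.
$$
We call $[ka,(k+\delta)b]$ the $k$-th \emph{rung}.

\begin{lemma}\label{lem:ladder}
Let $a,b$ be linearly independent over $\R$. Then $L_\delta(a,b)$ satisfies (H1), its rungs have length at least $\operatorname{dist}(a,\R b)>0$, and every point of $\mathcal C(a,b)$ is within distance $|a|+2|b|$ of a rung.
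\end{lemma}

\proof The real linear functional $\lambda$ with $\lambda(a)=\lambda(b)=1$ maps the $k$-th rung into $[k,k+1]$. A unit disc therefore meets at most $2\|\lambda\|+2$ rungs, each in a segment of length at most $2$. The $k$-th rung has length $|ka-(k+\delta)b|\geq k\operatorname{dist}(a,\R b)$. Finally, write a point of the cone as $r((1-\tau)a+\tau b)$ with $r\geq0$ and $\tau\in[0,1]$, and choose $k\in\N$ with $|k-r|\leq1$. The point $(1-\tau)ka+\tau(k+\delta)b$ of the $k$-th rung is within $|a|+2|b|$ of it. \pbox

\noindent\textbf{Proof of Theorem~\ref{thm:main}:} We apply Theorem~\ref{thm:general}.

(i) A unit disc meets at most $2/\eta+1$ of the circles. Each intersection lies on the boundary of a convex subset of the disc and so has length at most $2\pi$. This gives (H1). Every point of the plane is within $\eta$ of $\mathcal O_\eta$, and every point of $\mathcal O_\eta$ lies on an $\eta$-arc in $\mathcal O_\eta$. This gives (H2) with $\ell=\eta$ and $R=2\eta$.

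(ii), (iii) In case (ii), let $z_1,\dots,z_n$ denote the successive vertices of $P$. In both cases put $z_{n+1}=z_1$. Then
$$
\Gamma=\bigcup_{m=1}^nL_{\delta_m}(\eta z_m,\eta z_{m+1}),
$$
where every $\delta_m$ is $0$, except that $\delta_n=1$ in case (iii). By (a) or (b), the vectors $z_m$ and $z_{m+1}$ are linearly independent. Moreover,
\begin{equation}\label{eq:cover}
\bigcup_{m=1}^n\mathcal C(z_m,z_{m+1})=\C.
\end{equation}
Indeed, under (a) the origin is interior to the polygon, so every ray from it meets an edge. Under (b) the successive cones sweep out at least one full turn.

Lemma~\ref{lem:ladder} now gives (H1). Together with \eqref{eq:cover}, it also gives $\ell,\rho>0$ such that every point of the plane is within $\rho$ of a segment in $\Gamma$ of length at least $\ell$. Thus (H2) holds with $R=\rho+\ell$. \pbox

\begin{remark}\label{rem:b}\upshape
For arbitrary points $z_1,\dots,z_n$, the path $\Gamma=\mathcal S_\eta(z_1,\dots,z_n)$ satisfies \eqref{eq:sampling} if and only if \eqref{eq:cover} holds. Thus (iii) is proved under every reading of (b) for which it is true.

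To see this, note that if $z_m$ and $z_{m+1}$ are linearly dependent, then their ladder and their cone lie in a line. So (H1) always holds. If \eqref{eq:cover} holds, then the cones of the independent pairs still cover $\C$, because their union is closed and dense, and the proof above applies.

If \eqref{eq:cover} fails, as it does for the points $1,\,1+i,\,i$, then $\Gamma$ misses an open sector. Choose $\zeta_j$ with $\operatorname{dist}(\zeta_j,\Gamma)\to\infty$. The functions $\pi(\zeta_j)g$ all have the same $M^p$-norm, whereas
$$
\int_\Gamma|V_g(\pi(\zeta_j)g)|^p\ud\Hd^1=\int_\Gamma|V_gg(w-\zeta_j)|^p\ud\Hd^1(w)\longrightarrow0
$$
by (H1) and the rapid decay of $V_gg$. Hence the lower bound fails.
\end{remark}

\end{document}
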